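# Coverings of complexes of groups via one straightening lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Thomas proved that a covering of developable complexes of groups induces a monomorphism of fundamental groups and an equivariant isometry of universal covers. They also proved that the overgroups of a group acting on a simply connected polyhedral complex correspond bijectively to isomorphism classes of coverings. We derive both theorems, with the same explicit maps, from one short lemma that turns a functor between action categories into an equivariant map.

## 1. Introduction

Complexes of groups are taken over nonempty connected scwols (small categories without loops). Definitions are recalled in §2. We make no finiteness assumptions.

**Theorem A.** *Let $\lambda:\mathcal G\to\mathcal G'$ be a morphism of developable complexes of groups, and fix a base vertex $\sigma_0$ of $\mathcal G$. Then $\lambda$ induces a homomorphism $\Lambda_\lambda$ of fundamental groups and a $\Lambda_\lambda$-equivariant morphism $L_\lambda$ of universal covers. The morphism $\lambda$ is a covering if and only if $\Lambda_\lambda$ is injective and $L_\lambda$ is an isomorphism.*

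A developable complex of groups is *faithful* if its fundamental group acts faithfully on its universal cover. As in [LT, §5], two coverings $\lambda_1:\mathcal G\to\mathcal G_1$ and $\lambda_2:\mathcal G\to\mathcal G_2$ are *isomorphic* if there is an isomorphism $\mu:\mathcal G_1\to\mathcal G_2$ with
$$L_\mu L_{\lambda_1}=L_{\lambda_2}.$$
Here $L_\mu$ is formed at the base vertex $\lambda_1(\sigma_0)$.

**Theorem B.** *Let $X$ be a simply connected scwol, let $\Gamma\le\operatorname{Aut}(X)$ act without inversions, and let $\mathcal G$ be an associated complex of groups. The assignment*
$$(\lambda:\mathcal G\to\mathcal G')\ \longmapsto\ \Delta(\lambda)=L_\lambda^{-1}\,\pi_1(\mathcal G')\,L_\lambda$$
*is a bijection from the isomorphism classes of coverings of faithful developable complexes of groups by $\mathcal G$ to the subgroups of $\operatorname{Aut}(X)$ that contain $\Gamma$ and act without inversions.*

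For polyhedral complexes, the isomorphism in Theorem A is an isometry, and Theorem B holds for the group of cellular isometries (§6). This gives Theorems 1 and 4 of Lim and Thomas [LT]. The remaining theorem of their introduction, the Conjugacy Theorem, plays no part in these two. It is false as stated, and §7 gives a counterexample.

### Previous work

Covering theory for graphs of groups is due to Bass [Ba], and Theorem B for trees is due to Lim [Li]. A recent categorical account of graphs of groups is [DLLRW].

Lim and Thomas construct $\Lambda_\lambda$ and $L_\lambda$ from presentations and maximal trees, using the functoriality theorem for developments [BH, III.C.2.18]. They prove that $L_\lambda$ is a covering by a coset computation. Their proof of Theorem B, the only one I know, further requires:

- their Main Lemma, an auxiliary lemma and a corollary, which compare equivariant maps with induced maps;
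- a second coset computation, showing that overgroups give coverings;
- a normalization lemma and two well-definedness lemmas;
- a computation showing that the two resulting maps are mutually inverse.

Haefliger observed that Theorem 1 of [LT] also follows from covering theory for étale groupoids (see [LT, §1]). That route requires the theory and a translation into it. Nath [Na] builds the universal cover from paths and characterizes homotopic morphisms by their induced maps.

The ideas used below have precedents. The category of a complex of groups and coverings of small categories appear in [BH, III.C.2.8 and Appendix] and are used in [GM]. Nekrashevych [Ne] defines complexes of groups as small categories and recovers the usual data by choosing representatives. Our Lemma 1 is a based, combinatorial form of the fact that maps out of the quotient stack of a simply connected space by a discrete group come from equivariant maps; compare [CHP] and [No]. The local criterion in §4 is a counterpart of the description of coverings by stars in [BH, III.C.5.2].

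### What is new

The contribution is the proof. We characterize $(\Lambda_\lambda,L_\lambda)$ by a uniqueness property, so compatibility with composition and independence of choices need no calculation. We state the covering condition in a form invariant under equivalence of categories, which removes both coset computations. Theorem B then takes a few lines.

The argument is in §§3–5. It uses no result of [LT] and no covering theory of groupoids or of general categories. Apart from definitions, it uses only facts (F1) and (F2) below. Maximal trees appear only when we identify our maps with those of [LT].

## 2. Definitions

### Scwols

A *scwol* is a small category in which every endomorphism and every isomorphism is an identity. Objects are *vertices* and non-identity arrows are *edges*. An arrow $e$ goes from $i(e)$ to $t(e)$. We identify each vertex with its identity arrow.

Morphisms of scwols are functors. (In [LT] they must send edges to edges, as coverings and isomorphisms do automatically.) A *covering of scwols* is a functor that is bijective on the arrows starting at each vertex and on the arrows ending at each vertex.

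A connected scwol is *simply connected* if its geometric realization is. Equivalently, any two edge paths with the same endpoints differ by backtracks and by moves across triangles with sides $e,f,ef$. Ordinary covering space theory gives:

**(F1)** A covering from a connected scwol to a simply connected scwol is an isomorphism [BH, III.C.1.9].

All actions on scwols are *without inversions*: for each edge $e$, no group element sends $i(e)$ to $t(e)$, and every element fixing $i(e)$ fixes $e$.

### Complexes of groups

A complex of groups $\mathcal G$ over a scwol $Y$ consists of groups $G_\sigma$, monomorphisms $\psi_a:G_{i(a)}\to G_{t(a)}$, and twisting elements $g_{a,b}\in G_{t(a)}$. We set $\psi_a=\mathrm{id}$ if $a$ is an identity, and $g_{a,b}=1$ if $a$ or $b$ is an identity.

The axioms say that the following is a category, which we also call $\mathcal G$. Its objects are the vertices of $Y$. Its arrows are the pairs $\langle g,a\rangle:i(a)\to t(a)$, with $a$ an arrow of $Y$ and $g\in G_{t(a)}$. Composition is
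$$\langle g,a\rangle\langle h,b\rangle=\langle g\,\psi_a(h)\,g_{a,b},\,ab\rangle .$$
The isomorphisms are the arrows $\langle g,\sigma\rangle$. In particular $\mathcal G$ is *skeletal*: isomorphic objects are equal.

A morphism $\lambda=(\lambda_\sigma,\lambda(a)):\mathcal G\to\mathcal G'$ over $l:Y\to Y'$ is the same thing as a functor, via
$$\langle g,a\rangle\longmapsto\langle\lambda_{t(a)}(g)\,\lambda(a),\,l(a)\rangle ,$$
where $\lambda(a)=1$ for identities $a$. Indeed, every functor has this form because $\langle g,a\rangle=\langle g,t(a)\rangle\langle1,a\rangle$. The two axioms for a morphism say that it respects the products $\langle1,a\rangle\langle h,i(a)\rangle$ and $\langle1,a\rangle\langle1,b\rangle$. Composition and isomorphisms of complexes of groups are those of categories.

The morphism $\lambda$ is a *covering* if the following hold at each vertex $\sigma$.

- **(C1)** The map $\lambda_\sigma$ is injective.
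- **(C2)** The map $l$ sends the edges starting at $\sigma$ bijectively to the edges starting at $l(\sigma)$.
- **(C3)** For each edge $a'$ ending at $l(\sigma)$, the maps $g\mapsto\lambda_\sigma(g)\lambda(a)$ induce a bijection
$$\coprod_{t(a)=\sigma,\ l(a)=a'}G_\sigma/\psi_a(G_{i(a)})\longrightarrow G'_{l(\sigma)}/\psi_{a'}(G'_{i(a')}).$$

### Action categories

Let $G$ act on a scwol $X$. The category $G\ltimes X$ has the vertices of $X$ as objects. It has an arrow $(g,e):i(e)\to g\,t(e)$ for each $g\in G$ and each arrow $e$ of $X$. Composition is
$$(g,e)(h,f)=(gh,(h^{-1}e)f).$$
We regard $X$ as the subcategory of arrows $(1,e)$. The isomorphisms are the arrows $(g,x):x\to gx$ with $x$ a vertex, and
$$(g,e)=(g,t(e))\,(1,e)=(1,ge)\,(g,i(e)).\tag{1}$$

An *equivariant pair* $(\Lambda,L)$ consists of a homomorphism $\Lambda:G\to G'$ and a morphism $L:X\to X'$ with $L(ge)=\Lambda(g)L(e)$. It defines a functor $\Lambda\ltimes L$ by $(g,e)\mapsto(\Lambda(g),L(e))$.

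The complex of groups $\mathcal G$ *associated* to the action lies over $Y=G\backslash X$. Choose a representative $\bar\sigma$ of each vertex orbit $\sigma$. For an arrow $a$ of $Y$, let $\bar a$ be its unique lift starting at $\overline{i(a)}$. Choose $h_a\in G$ with $h_a\,t(\bar a)=\overline{t(a)}$, taking $h_a=1$ for identities. Then
$$G_\sigma=\operatorname{Stab}_G(\bar\sigma),\qquad \psi_a(g)=h_agh_a^{-1},\qquad g_{a,b}=h_ah_bh_{ab}^{-1}.$$

The arrows of $G\ltimes X$ between representatives are exactly the $(gh_a,\bar a)$ with $g\in G_{t(a)}$. They compose by
$$(gh_a,\bar a)(g'h_b,\bar b)=(g\,\psi_a(g')\,g_{a,b}\,h_{ab},\ \overline{ab}).$$
So $\langle g,a\rangle\mapsto(gh_a,\bar a)$ identifies $\mathcal G$ with a *skeleton* of $G\ltimes X$, that is, a full subcategory with one object in each isomorphism class. From now on we write $\mathcal G\subset G\ltimes X$ and $\sigma=\bar\sigma$.

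A complex of groups is *developable* if it is isomorphic to one associated to an action. A *model* of $\mathcal G$ is an action $(G,X)$ with $X$ simply connected, together with choices for which $\mathcal G$ is the associated complex. The basic existence theorem for universal covers reads:

**(F2)** If $\mathcal G$ is developable and $T$ is a maximal tree in $Y$, then the fundamental group $\pi_1(\mathcal G,T)$ acting on the universal cover $D(Y,T)$ is a model of $\mathcal G$. In the standard notation, $\bar a=([1],a)$ and $h_a=a^+$, where $a^+=1$ for $a\in T$ [BH, III.C.2.13 and 3.13].

## 3. Lifting morphisms

For functors $F,F'$ on a category with base object $x_0$, write $F\simeq F'$ if there is a natural isomorphism between them whose component at $x_0$ is an identity. This is an equivalence relation. It is compatible with composition when base objects are sent to base objects.

**Lemma 1 (straightening).** *Let $G$ act on a simply connected scwol $X$ with base vertex $x_0$, and let $G'$ act on a scwol $X'$. For every functor $F:G\ltimes X\to G'\ltimes X'$ there is exactly one equivariant pair $(\Lambda,L)$ with $F\simeq\Lambda\ltimes L$.*

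*Proof.* The functors $F'\simeq F$ are obtained by choosing elements $k_x\in G'$ with $k_{x_0}=1$ and setting
$$F'(x)=k_xF(x),\qquad F'(c)=(k_y,F(y))\,F(c)\,(k_x,F(x))^{-1}\quad\text{for }c:x\to y.$$
Let $\varphi(e)\in G'$ be the first coordinate of $F(1,e)$. Then $F'$ maps $X$ into $X'$ exactly when
$$k_{i(e)}=k_{t(e)}\,\varphi(e)\quad\text{for every edge }e.$$
These equations determine $k_x$ along any edge path from $x_0$ to $x$. The result does not depend on the path, because $\varphi(ef)=\varphi(e)\varphi(f)$ and $X$ is simply connected. So exactly one $F'\simeq F$ maps $X$ into $X'$. Every $\Lambda\ltimes L$ maps $X$ into $X'$, so this proves uniqueness.

Let $L:X\to X'$ be the restriction of this $F'$. Functors preserve isomorphisms, so $F'(g,x)=(\Lambda_x(g),L(x))$ for some $\Lambda_x(g)\in G'$. Applying $F'$ to (1) gives
$$F'(g,e)=\bigl(\Lambda_{t(e)}(g),\ L(e)\bigr)=\bigl(\Lambda_{i(e)}(g),\ \Lambda_{i(e)}(g)^{-1}L(ge)\bigr).$$
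Since $X$ is connected, the first coordinates show that $\Lambda_x(g)=\Lambda(g)$ does not depend on $x$. The second coordinates show that $L(ge)=\Lambda(g)L(e)$. Finally, $\Lambda$ is a homomorphism because first coordinates multiply under composition. Thus $F'=\Lambda\ltimes L$. ∎

**Corollary 2.** *Let $(G,X)$ and $(G',X')$ be models of $\mathcal G$ and $\mathcal G'$, and fix a base vertex $\sigma_0$ of $\mathcal G$. For every morphism $\lambda:\mathcal G\to\mathcal G'$ there is exactly one equivariant pair $(\Lambda_\lambda,L_\lambda)$, called the lift of $\lambda$, such that*
$$(\Lambda_\lambda\ltimes L_\lambda)|_{\mathcal G}\simeq\lambda\tag{2}$$
*as functors to $G'\ltimes X'$. In particular $L_\lambda(\sigma_0)=\lambda(\sigma_0)$. Moreover:*

*(a) Lifting preserves identities and composition, with base vertices carried along.*

*(b) Every equivariant pair $(\Lambda,L)$ such that $L(\sigma_0)$ is an object of $\mathcal G'$ is a lift.*

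*(c) The morphism $\lambda$ is an isomorphism if and only if $\Lambda_\lambda$ and $L_\lambda$ are.*

*Proof.* Choose an isomorphism from each object of $G\ltimes X$ to its representative, using identities for objects of $\mathcal G$. Conjugating by these gives a retraction $r:G\ltimes X\to\mathcal G$. As an endofunctor of $G\ltimes X$, it satisfies $r\simeq\mathrm{id}$ for any base object in $\mathcal G$. Define $r'$ likewise.

Condition (2) is then equivalent to $\Lambda_\lambda\ltimes L_\lambda\simeq\lambda r$. So Lemma 1 gives existence and uniqueness.

(a) The identity pair satisfies (2) for the identity morphism. A composite of lifts satisfies (2) for the composite morphism.

(b) Take $\lambda=r'\circ(\Lambda\ltimes L)|_{\mathcal G}$.

(c) If $\lambda$ is invertible, so is its lift, by (a). If the lift is invertible, then (2) shows that $\lambda$ is an equivalence of categories. An equivalence between skeletal categories is an isomorphism. ∎

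**Independence of models.** Lifting the identity of $\mathcal G$ from one model to another gives an isomorphism between them, by (c). By (a), these isomorphisms commute with all lifts. So faithfulness, isomorphism of coverings, and the assertions of Theorems A and B can be tested in any models. In Theorem B we use $(\Gamma,X)$ as the model of $\mathcal G$.

**Explicit form.** Let $(u_\sigma,l(\sigma)):l(\sigma)\to L_\lambda(\sigma)$ be the components of the natural isomorphism in (2), so that $u_{\sigma_0}=1$. The two coordinates of the naturality equation at $\langle g,a\rangle$ read
$$\Lambda_\lambda(gh_a)=u_{t(a)}\,\lambda_{t(a)}(g)\,\lambda(a)\,h'_{l(a)}\,u_{i(a)}^{-1},\qquad L_\lambda(\bar a)=u_{i(a)}\,\overline{l(a)}.\tag{3}$$

Take the models in (F2). For $a\in T$, the first equation gives $u_{i(a)}=u_{t(a)}\lambda(a)l(a)^+$. Hence $u_\sigma$ is obtained from the path in $T$ from $\sigma_0$ to $\sigma$ by substituting $(\lambda(a)l(a)^+)^{\pm1}$ for $a^\pm$. These are the elements $u_\sigma$ of [LT, §3.1], and (3) becomes their formulas:
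$$\Lambda_\lambda(g)=u_\sigma\lambda_\sigma(g)u_\sigma^{-1}\quad(g\in G_\sigma),\qquad \Lambda_\lambda(a^+)=u_{t(a)}\lambda(a)l(a)^+u_{i(a)}^{-1},$$
$$L_\lambda([g],a)=([\Lambda_\lambda(g)u_{i(a)}],\,l(a))\quad(g\in\pi_1(\mathcal G,T)).$$
So the lift is exactly the pair of induced maps in [LT].

## 4. Proof of Theorem A

Corollary 2 supplies $\Lambda=\Lambda_\lambda$ and $L=L_\lambda$. It remains to recognize coverings.

For an object $x$ of any category, define:

- $\operatorname{Out}(x)$, the arrows starting at $x$, modulo postcomposition with isomorphisms;
- $\operatorname{In}(x)$, the arrows ending at $x$, modulo precomposition with isomorphisms.

Call a functor $F$ *étale* if, for every object $x$, it maps $\operatorname{Aut}(x)$ injectively to $\operatorname{Aut}(Fx)$ and induces bijections $\operatorname{Out}(x)\to\operatorname{Out}(Fx)$ and $\operatorname{In}(x)\to\operatorname{In}(Fx)$.

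An isomorphism of objects identifies their sets $\operatorname{Aut}$, $\operatorname{Out}$ and $\operatorname{In}$. So the condition at $x$ is unchanged if we replace $x$ by an isomorphic object or $F$ by a naturally isomorphic functor. At an object of a skeleton, the three sets are the same whether computed in the skeleton or in the whole category. Therefore (2) gives
$$\lambda\text{ is étale}\iff\Lambda\ltimes L\text{ is étale}.\tag{4}$$

In our two kinds of category, the sets are as follows.

| | $\operatorname{Aut}$ | $\operatorname{Out}$ | $\operatorname{In}$ |
|---|---|---|---|
| $\sigma$ in $\mathcal G$ | $G_\sigma$ | arrows of $Y$ starting at $\sigma$ | $\coprod_{t(a)=\sigma}G_\sigma/\psi_a(G_{i(a)})$ |
| $x$ in $G\ltimes X$ | $\operatorname{Stab}_G(x)$ | arrows of $X$ starting at $x$ | arrows of $X$ ending at $x$ |

For the first row, composing $\langle g,a\rangle$ with an isomorphism preserves $a$. Postcomposition changes $g$ arbitrarily, and precomposition moves $g$ through the coset $g\psi_a(G_{i(a)})$.

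For the second row, (1) shows that every class contains an arrow of $X$. This arrow is unique, because postcomposing $(g,e)$ with an isomorphism preserves $e$, and precomposing preserves $ge$.

Every functor sends the identity class to the identity class. So, by the first row, the left side of (4) is precisely (C1), (C2) and (C3). By the second row, the right side says:

> $L$ is a covering of scwols, and $\Lambda$ is injective on vertex stabilizers.

This certainly holds if $L$ is an isomorphism and $\Lambda$ is injective. Conversely, suppose it holds. Then $L$ is an isomorphism by (F1). If $\Lambda(g)=1$, then $L(gx)=L(x)$ for any vertex $x$. Hence $g$ fixes $x$, and so $g=1$. ∎

## 5. Proof of Theorem B

Let $\lambda:\mathcal G\to\mathcal G'$ be a covering, where $\mathcal G'$ is faithful with model $(G',X')$. Regard $G'$ as a subgroup of $\operatorname{Aut}(X')$. By Theorem A, $L_\lambda:X\to X'$ is an isomorphism. So $\Delta(\lambda)=L_\lambda^{-1}G'L_\lambda$ acts on $X$ without inversions. It contains $\Gamma$, since equivariance says that $\gamma=L_\lambda^{-1}\Lambda_\lambda(\gamma)L_\lambda$ for $\gamma\in\Gamma$.

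*Every overgroup occurs.* Let $\Delta\le\operatorname{Aut}(X)$ contain $\Gamma$ and act without inversions. Form its complex of groups $\mathcal G'$ with $\sigma_0$ among the orbit representatives. Then $(\Delta,X)$ is a model of $\mathcal G'$, so $\mathcal G'$ is developable and faithful. By Corollary 2(b), the pair $(\Gamma\hookrightarrow\Delta,\ \mathrm{id}_X)$ is the lift of a morphism $\lambda$. By Theorem A this is a covering, and $\Delta(\lambda)=\Delta$.

*Two coverings give the same overgroup exactly when they are isomorphic.* For $j=1,2$, let $\lambda_j:\mathcal G\to\mathcal G_j$ be a covering whose target has a faithful model $(G_j,X_j)$. The isomorphism
$$M=L_{\lambda_2}L_{\lambda_1}^{-1}:X_1\to X_2$$
sends $\lambda_1(\sigma_0)$ to the object $\lambda_2(\sigma_0)$ of $\mathcal G_2$. We have
$$
\begin{aligned}
\Delta(\lambda_1)=\Delta(\lambda_2)
&\iff MG_1M^{-1}=G_2\\
&\iff M\text{ is equivariant for some isomorphism }G_1\to G_2\\
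&\iff M=L_\mu\text{ for some isomorphism }\mu:\mathcal G_1\to\mathcal G_2 .
\end{aligned}
$$
The second equivalence uses faithfulness, and the third is Corollary 2(b) and (c). The last condition is the definition of isomorphic coverings. ∎

## 6. Metrics and number of sheets

**Polyhedral complexes.** In the polyhedral setting the simplices of $|Y|$ and $|Y'|$ carry metrics, and the universal covers carry the pulled-back metrics. A covering is understood to lie over a map $l$ that is isometric on each simplex. This convention is implicit in [LT]. Without it, rescaling the target would contradict any claim of isometry.

By (3) and equivariance, $L_\lambda$ projects to $l$. So for a covering, $L_\lambda$ is an isomorphism that is isometric on each simplex. It preserves lengths of paths and is therefore an isometry. This is the metric form of Theorem A.

Now let $X$ be the scwol of a simply connected polyhedral complex $K$, so that $|X|$ is the barycentric subdivision of $K$. The group $\operatorname{Aut}(K)$ of cellular isometries consists of the automorphisms of $X$ that preserve the metrics on simplices. Let $\Gamma\le\operatorname{Aut}(K)$ act without inversions. Each step of §5 respects the metrics:

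- If $\lambda$ is a polyhedral covering, then $L_\lambda$ is an isometry, so $\Delta(\lambda)\le\operatorname{Aut}(K)$.
- If $\Delta\le\operatorname{Aut}(K)$, the metrics descend to $\Delta\backslash X$, and the covering constructed from $\Delta$ is polyhedral.
- For two polyhedral coverings, $M$ is an isometry, so any $\mu$ with $L_\mu=M$ preserves the metrics.

Thus Theorem B holds for polyhedral coverings and subgroups of $\operatorname{Aut}(K)$.

**Sheets.** We also recover the fact that $n$-sheeted coverings correspond to overgroups of index $n$. The number of sheets of $\lambda$ over a vertex $x$ of $\mathcal G'$ is
$$\sum_{l(\sigma)=x}[G'_x:\lambda_\sigma(G_\sigma)].$$
Use $L_\lambda$ to identify $(G',X')$ with $(\Delta,X)$, where $\Delta=\Delta(\lambda)$. The vertices $\sigma=u_\sigma x$ in the sum represent the $\Gamma$-orbits in $\Delta x$. So the cosets $\Gamma u_\sigma$ represent the orbits of $G'_x$ on $\Gamma\backslash\Delta$. By (3),
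$$\lambda_\sigma(G_\sigma)=u_\sigma^{-1}G_\sigma u_\sigma=G'_x\cap u_\sigma^{-1}\Gamma u_\sigma,$$
which is the stabilizer of $\Gamma u_\sigma$. The sum of these orbit sizes is $[\Delta:\Gamma]$.

## 7. A note on the Conjugacy Theorem

Let $K$ be a locally finite polyhedral complex, and let $H\le\operatorname{Aut}(K)$ act without inversions. Let $G_H$ be the group of automorphisms preserving every $H$-orbit of cells. Theorem 3 of [LT] asserts that every subgroup of $G_H$ acting freely on $K$ is conjugate in $G_H$ into $H$. Bass [Ba] proved this for trees. It fails in dimension two.

Let $A$ be a set of four points and let $K=A*A*A$ be the threefold join, built from equilateral triangles. This is a finite simply connected complex. The *type* of a simplex is the set of join factors that it meets.

Let the Klein four-group $V$ act simply transitively on $A$, and put $H=V\times V\times V$. Then $H$ acts without inversions and is transitive on the simplices of each type. So $G_H$ is the group of all type-preserving automorphisms.

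Let $\gamma\in G_H$ act as a 4-cycle on each factor. A nonidentity power of $\gamma$ preserves types and fixes no vertex, so it stabilizes no simplex. Thus $\langle\gamma\rangle\cong\mathbb Z/4$ acts freely. It cannot be conjugated into $H$, which has exponent two.

The proof in [LT, §4] chooses the edge elements of a proposed morphism $\phi'$ independently and does not check the axiom for composable edges. That axiom is vacuous for trees.

## References

[Ba] H. Bass, *Covering theory for graphs of groups*, J. Pure Appl. Algebra 89 (1993), 3–47.

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren Math. Wiss. 319, Springer, 1999.

[CHP] A. Cabrera, M. del Hoyo and E. Pujals, *Discrete dynamics and differentiable stacks*, arXiv:1804.00220.

[DLLRW] J. Delgado, M. Linton, J. Lopez de Gamiz Zearra, M. Roy and P. Weil, *Pullbacks and intersections in categories of graphs of groups*, arXiv:2508.04362.

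[GM] D. Groves and J. F. Manning, *Hyperbolic groups acting improperly*, arXiv:1808.02325.

[Li] S. Lim, *Counting overlattices in automorphism groups of trees*, arXiv:math/0506217.

[LT] S. Lim and A. Thomas, *Covering theory for complexes of groups*, J. Pure Appl. Algebra 212 (2008), 1632–1663; arXiv:math/0605303. References here are to the arXiv version.

[Na] A. Nath, *Deck transformations of developable complexes of groups*, arXiv:2604.08436.

[Ne] V. Nekrashevych, *Polytopal substitutions and conformal dimension*, arXiv:2610.31530.

[No] B. Noohi, *Foundations of topological stacks I*, arXiv:math/0503247.
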